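# When is the relaxation of a double integral again an integral?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreisbeck and Zappale showed by examples that the weak relaxation of $\iint W(u(x),u(y))\,dx\,dy$ need not be a double integral. We characterize, in every dimension, the integrands for which it is one. For scalar fields we prove a dichotomy: either the relaxation is a double integral, or it is not even real-analytic in the volume fractions, and so is not a multiple integral of any order. This dichotomy fails for $\mathbb R^2$-valued fields. For $W(\xi,\zeta)=f(\xi-\zeta)$, in every dimension, the relaxation is a multiple integral of some order if and only if $f$ is convex.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and bounded, rescaled so that $|\Omega|=1$, and let $1<p<\infty$. We call $W:\mathbb R^m\times\mathbb R^m\to\mathbb R$ **admissible** if it is symmetric and lower semicontinuous and, for some $c,C>0$,
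$$c|\xi-\zeta|^p-C\le W(\xi,\zeta)\le C(1+|\xi|^p)(1+|\zeta|^p).\tag{1}$$
This is weaker than the condition used in [KZ],
$$c(|\xi|^p+|\zeta|^p)-C\le W(\xi,\zeta)\le C(1+|\xi|^p+|\zeta|^p).\tag{2}$$
For $u\in L^p(\Omega;\mathbb R^m)$ put
$$I_W(u)=\int_\Omega\int_\Omega W(u(x),u(y))\,dx\,dy,\qquad I_W^{\rm rlx}(u)=\inf\Big\{\liminf_j I_W(u_j):u_j\rightharpoonup u\text{ in }L^p\Big\}.$$

### Previous results

The functional $I_W$ is weakly lower semicontinuous exactly when $W$ is separately convex, that is, convex in each of its two vector variables [BP, Mu, P]. Bellido and Mora-Corral [BMC] described the relaxation by Young measures.

Kreisbeck and Zappale [KZ] confirmed Pedregal's claim [P] that $I_W^{\rm rlx}$ need not be a double integral. Their examples, with $m=1$ and the $\ell^1$-distance, are
$$W=\operatorname{dist}_1^p(\cdot,K),\qquad K=\{(\pm1,0),(0,\pm1)\}\ \text{ or }\ K=\{|\xi|+|\zeta|=1\}.\tag{3}$$
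They also gave necessary, but not sufficient, conditions for $I_W^{\rm rlx}=I_{W^{\rm sc}}$, where $W^{\rm sc}$ is the separately convex envelope. They proved this identity for a class of distances to Cartesian squares.

Mora-Corral and Tellini [MT] found a counterexample $W=f(\xi-\zeta)$ with a scalar double well $f$. Braides [B] gave a simpler one, with $f$ finite at only three points, and finite approximations of it. Micalizio [Mi] extended that example to homogenization.

These results concern particular integrands and representation by double integrals. To my knowledge, no necessary and sufficient condition was known, and integrals of higher order had not been excluded.

### New results

We use a weak notion of representability, which makes the negative results stronger. Say that $I_W^{\rm rlx}$ is an **$N$-fold integral** if there is $\Phi:\Omega^N\times(\mathbb R^m)^N\to\mathbb R$, integrable over $\Omega^N$ for each fixed $(\xi_1,\dots,\xi_N)$, such that
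$$I_W^{\rm rlx}(u)=\int_{\Omega^N}\Phi\big(x_1,\dots,x_N,u(x_1),\dots,u(x_N)\big)\,dx\quad\text{for all simple }u.$$
This includes sums of integrals of order at most $N$. A **double integral** is the case $N=2$.

A symmetric function $D$ is **copositive** if $\sum_{i,j}t_it_jD(\xi_i,\xi_j)\ge0$ for all finite families of points $\xi_i$ and weights $t_i\ge0$. For a symmetric, separately convex $G$, let $\operatorname{Ext}(G)\subset\mathbb R^m$ be the set of points that are not the midpoint of any nondegenerate segment on which all the functions $G(\cdot,\zeta)$, $\zeta\in\mathbb R^m$, are affine.

**Theorem A (characterization).** *Let $m\ge1$ and let $W$ be admissible. The following are equivalent.*

* *(a) $I_W^{\rm rlx}$ is a double integral.*
* *(b) There is an admissible, separately convex $G$ such that $W-G$ is copositive and $W=G$ on $\operatorname{Ext}(G)\times\operatorname{Ext}(G)$.*
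* *(c) The optimal oscillation at a point can be chosen to depend only on the value of $u$ there. That is, there are finitely supported probability measures $\nu_\xi$ with barycenter $\xi$ such that, for all simple $u$,*
$$I_W^{\rm rlx}(u)=\int_\Omega\int_\Omega\Big(\iint W\,d\nu_{u(x)}\,d\nu_{u(y)}\Big)dx\,dy.$$

*In this case $G$ is unique, and $I_W^{\rm rlx}=I_G$ on all of $L^p$. Each $\nu_\xi$ can be chosen with at most $m+1$ atoms, all in $\operatorname{Ext}(G)$. For every $a\in\operatorname{Ext}(G)$, the function $G(\cdot,a)$ is the convex envelope of $W(\cdot,a)$.*

**Corollary.** *Let $W$ be admissible.*

1. *$I_W^{\rm rlx}=I_{W^{\rm sc}}$ if and only if $W=W^{\rm sc}$ on $\operatorname{Ext}(W^{\rm sc})\times\operatorname{Ext}(W^{\rm sc})$.*
2. *Suppose $W(\cdot,\zeta)$ is strictly convex for all sufficiently large $|\zeta|$. Then $I_W^{\rm rlx}$ is a double integral only if $W$ is separately convex.*
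3. *It can happen that $I_W^{\rm rlx}=I_G$ with $G$ symmetric and $G\not\le W$. In particular, the relaxed integrand need not be $W^{\rm sc}$.*

Lemma 1 below shows that $I_W^{\rm rlx}(u)=R(\lambda_u)$ depends only on the distribution $\lambda_u$ of $u$.

**Theorem B (scalar dichotomy).** *Let $m=1$ and let $W$ be admissible. The following are equivalent.*

* *(i) $I_W^{\rm rlx}$ is a double integral.*
* *(ii) $I_W^{\rm rlx}$ is an $N$-fold integral for some $N$.*
* *(iii) For all finitely supported probability measures $\lambda_0,\lambda_1$, the function $t\mapsto R((1-t)\lambda_0+t\lambda_1)$ is real-analytic on $(0,1)$.*

*For $m=2$, both implications (iii)$\Rightarrow$(ii) and (ii)$\Rightarrow$(i) are false.*

Both integrands in (3) equal $(|\xi|+|\zeta|-1)^p$ when $|\zeta|\ge1$, and this is strictly convex in $\xi$. Neither is separately convex, since $W(0,0)=1$ and $W(\pm1,0)=0$. So part 2 of the Corollary recovers the counterexamples of [KZ]. Theorem B then shows that their relaxations are not multiple integrals of any order, and are not analytic in the volume fractions.

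**Theorem C (difference integrands).** *Let $m\ge1$. Let $f:\mathbb R^m\to\mathbb R$ be even and lower semicontinuous, with $c|z|^p-C\le f(z)\le C(1+|z|^p)$, and let $W(\xi,\zeta)=f(\xi-\zeta)$. Then $I_W^{\rm rlx}$ is an $N$-fold integral for some $N$ if and only if $f$ is convex.*

Thus every nonconvex $f$ in this class is a counterexample, for all orders $N$.

**Theorem D (genericity).** *Let $X$ be the set of continuous symmetric $W$ satisfying (2) for some $c,C>0$, with the complete metric $\min\{1,\sup|W-W'|\}$. The integrands whose relaxation is not an $N$-fold integral for any $N$ form a dense $G_\delta$ subset of $X$. For $m=1$ this set is open and dense.*

### Method and credits

We work with the convex order on distributions. Lemma 1(a) restates the Young measure relaxation of [BMC] in this language; the link between rearrangements and convex order is classical, see [R]. Testing a representation with varying volume fractions appears in [KZ, B]. The principle that monotonicity in convex order forces convexity of the first variation is familiar from Machina's work on local utility functions [Ma].

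## 2. The relaxation as a function of the distribution

Let $\mathcal P$ be the space of probability measures on $\mathbb R^m$ with finite $p$-th moment, with the $p$-Wasserstein metric. Convergence in $\mathcal P$ is narrow convergence together with convergence of $p$-th moments. Let $\mathcal P_f$ be the dense subset of finitely supported measures. Write $b(\mu)$ for the barycenter of $\mu$, and put
$$E_W(\mu)=\iint W\,d\mu\,d\mu,\qquad\text{so that } I_W(u)=E_W(\lambda_u).$$

For $\lambda,\mu\in\mathcal P$, write $\lambda\preceq\mu$ if $\int\varphi\,d\lambda\le\int\varphi\,d\mu$ for all convex $\varphi:\mathbb R^m\to\mathbb R$. We use two classical facts.

* **Strassen's theorem** [S]. We have $\lambda\preceq\mu$ if and only if $\mu=\int\kappa_\xi\,d\lambda(\xi)$ for a probability kernel $\kappa$ with $b(\kappa_\xi)=\xi$ for $\lambda$-a.e. $\xi$. We call $\kappa$ a *Strassen kernel*.
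* **The scalar criterion** [SS, §3.A]. If $m=1$ and $b(\lambda)=b(\mu)$, then $\lambda\preceq\mu$ if and only if $\int|\eta-z|\,d\lambda(\eta)\le\int|\eta-z|\,d\mu(\eta)$ for all $z\in\mathbb R$.

If $G$ is admissible and separately convex, then applying the order in one variable at a time gives
$$\lambda\preceq\mu\ \Longrightarrow\ E_G(\lambda)\le E_G(\mu).\tag{4}$$
Since $W+C$ is nonnegative and lower semicontinuous, $E_W$ is narrowly lower semicontinuous. Also, for $\mu,\rho\in\mathcal P$ and $\theta\in[0,1]$,
$$\mu\ge\theta\rho\ \Longrightarrow\ E_W(\mu)+C\ge\theta^2\big(E_W(\rho)+C\big).\tag{5}$$
Finally, Jensen's inequality gives
$$E_W(\mu)\ge c\int|\xi-b(\mu)|^p\,d\mu-C.\tag{6}$$

Define
$$R(\lambda)=\inf\{E_W(\mu):\mu\in\mathcal P,\ \lambda\preceq\mu\},$$
and call a minimizer *optimal for $\lambda$*.

**Lemma 1.**

* *(a) The infimum is attained, and $I_W^{\rm rlx}(u)=R(\lambda_u)$ for all $u\in L^p$.*
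* *(b) $R$ is nondecreasing for $\preceq$, and $c\iint|\xi-\zeta|^p\,d\lambda\,d\lambda-C\le R(\lambda)\le E_W(\lambda)$. If $\mu$ is optimal for $\lambda$ and $\lambda\preceq\rho\preceq\mu$, then $R(\rho)=R(\lambda)$.*
* *(c) $R$ is continuous on $\mathcal P$.*

*Proof.* (a) Let $\lambda_u\preceq\mu$. Cut $\Omega$ by a cubic grid of mesh $1/j$ into finitely many cells $Q$ of positive measure. Let $\bar u_j$ equal the average $u_Q$ of $u$ on each $Q$. By Jensen's inequality $\lambda_{\bar u_j}\preceq\lambda_u\preceq\mu$. Let $\kappa$ be a Strassen kernel from $\lambda_{\bar u_j}$ to $\mu$.

Since Lebesgue measure is atomless, we can choose $u_j$ with normalized distribution $\kappa_{u_Q}$ on each $Q$. Then $\lambda_{u_j}=\mu$, and $u_j$ has the same cell averages as $u$. So $(u_j)$ is bounded in $L^p$ and $u_j\rightharpoonup u$. Hence $I_W^{\rm rlx}(u)\le R(\lambda_u)$.

Next, let $(\mu_j)$ have bounded $p$-th moments and satisfy $\liminf_j\int\varphi\,d\mu_j\ge\int\varphi\,d\lambda$ for all convex Lipschitz $\varphi$. Take a subsequence that realizes $\liminf_j E_W(\mu_j)$ and converges narrowly to some $\mu\in\mathcal P$. Integrals of Lipschitz functions converge along it, because $p>1$. Every finite convex function is an increasing limit of convex Lipschitz functions, so $\lambda\preceq\mu$. Therefore
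$$\liminf_jE_W(\mu_j)\ge E_W(\mu)\ge R(\lambda).$$
Applied to $\mu_j=\lambda_{u_j}$ with $u_j\rightharpoonup u$, this gives $I_W^{\rm rlx}(u)\ge R(\lambda_u)$. Applied to a minimizing sequence, whose moments are bounded by (6), it gives attainment.

(b) Monotonicity and the upper bound follow from the definition. The lower bound follows from (1) and from (4) applied to $|\xi-\zeta|^p$. For the last claim, $R(\lambda)\le R(\rho)\le E_W(\mu)=R(\lambda)$.

(c) Let $\|u\|_p,\|v\|_p\le r$ and $\theta=\|u-v\|_p\in(0,1]$. Write $v=(1-\theta)u+\theta h$, where $h=u+(v-u)/\theta$ has norm at most $r+1$. Let $\mu$ be optimal for $\lambda_u$. By (1) and (6), its $p$-th moment is bounded in terms of $r$. By convexity, $\lambda_v\preceq(1-\theta)\mu+\theta\lambda_h$. Thus
$$R(\lambda_v)\le E_W\big((1-\theta)\mu+\theta\lambda_h\big)\le R(\lambda_u)+C_r\|u-v\|_p.$$
Every coupling of two measures in $\mathcal P$ is the distribution of some pair $(u,v)$. So $R$ is locally Lipschitz on $\mathcal P$. ∎

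## 3. Multiple integrals and their first variation

**Lemma 2.** *Suppose $I_W^{\rm rlx}$ is an $N$-fold integral, $N\ge2$. There is a unique symmetric $G:(\mathbb R^m)^N\to\mathbb R$ with*
$$R(\lambda)=\int G\,d\lambda^{\otimes N}\tag{7}$$
*on $\mathcal P_f$. It is continuous, satisfies $|G|\le C'\prod_i(1+|\xi_i|^p)$, and (7) holds on all of $\mathcal P$. For $\lambda\in\mathcal P$ put*
$$g_\lambda(\xi)=\int G(\xi,\cdot)\,d\lambda^{\otimes(N-1)}.$$
*Then:*

* *(a) $g_\lambda$ is convex;*
* *(b) $Ng_\lambda(\xi)\ge(N-2)R(\lambda)+2c|\xi-b(\lambda)|^p-2C$;*
* *(c) if $\mu$ is optimal for $\lambda$, then $\int g_\lambda\,d\mu=\int g_\lambda\,d\lambda$.*

*Proof.* Let $\lambda=\sum t_i\delta_{\xi_i}\in\mathcal P_f$. Let $u_j$ take the value $\xi_i$ on a fraction $t_i$ of every cell of the grid of mesh $1/j$. Then $\lambda_{u_j}=\lambda$ and $\mathbf 1_{\{u_j=\xi_i\}}\rightharpoonup^*t_i$. Tensor products of these indicators converge weakly\* in $L^\infty(\Omega^N)$ to the corresponding products of the $t_i$. Passing to the limit in the representation of $I_W^{\rm rlx}(u_j)=R(\lambda)$ gives (7), with $G$ the symmetrization of $\int_{\Omega^N}\Phi(x,\cdot)\,dx$.

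For a finitely supported positive measure $\rho$ of mass $|\rho|>0$, put $P(\rho)=|\rho|^NR(\rho/|\rho|)=\int G\,d\rho^{\otimes N}$. For $t_i>0$, the polarization identity reads
$$N!\,t_1\cdots t_N\,G(\xi_1,\dots,\xi_N)=\sum_{\emptyset\ne S\subset\{1,\dots,N\}}(-1)^{N-|S|}P\Big(\sum_{i\in S}t_i\delta_{\xi_i}\Big).\tag{8}$$
Taking $t_i=1$ gives uniqueness and, by Lemma 1(c), continuity.

By (1), $|P(\rho)|\le C|\rho|^{N-2}\big(\int(1+|\xi|^p)\,d\rho\big)^2$. Taking $t_i=(1+|\xi_i|^p)^{-1}$ in (8) therefore gives the growth bound. Both sides of (7) are now continuous on $\mathcal P$, so (7) extends by density.

The function $g_\lambda$ is continuous by dominated convergence. For $\lambda,\rho\in\mathcal P$,
$$\frac{d}{ds}\Big|_{s=0+}R\big((1-s)\lambda+s\rho\big)=N\int g_\lambda\,d(\rho-\lambda).\tag{9}$$

(a) Put $\lambda_\varepsilon=(1-\varepsilon)\lambda+\varepsilon\delta_\xi$ and $\rho=(1-\varepsilon)\lambda+\frac\varepsilon2(\delta_{\xi+\eta}+\delta_{\xi-\eta})$. Then $\lambda_\varepsilon\preceq(1-s)\lambda_\varepsilon+s\rho$. Monotonicity and (9) give
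$$g_{\lambda_\varepsilon}(\xi+\eta)+g_{\lambda_\varepsilon}(\xi-\eta)\ge2g_{\lambda_\varepsilon}(\xi).$$
Letting $\varepsilon\to0$ shows that $g_\lambda$ is midpoint convex, hence convex.

(b) Let $0<s<1$. By Strassen's theorem, an optimal measure for $(1-s)\lambda+s\delta_\xi$ has the form $(1-s)\mu+s\nu$ with $\lambda\preceq\mu$ and $b(\nu)=\xi$. Expand its energy, and use (1) and Jensen's inequality on the mixed term:
$$R\big((1-s)\lambda+s\delta_\xi\big)\ge(1-s)^2R(\lambda)+2s(1-s)\big(c|\xi-b(\lambda)|^p-C\big)-Cs^2.$$
Equality holds at $s=0$. Comparing derivatives there, using (9) and $\int g_\lambda\,d\lambda=R(\lambda)$, gives (b).

(c) By Lemma 1(b), $R$ is constant on the segment from $\lambda$ to $\mu$. Apply (9). ∎

For a convex $g:\mathbb R^m\to\mathbb R$, let $\operatorname{Ext}(g)$ be the set of points that are not the midpoint of a nondegenerate segment on which $g$ is affine.

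**Lemma 3.** *Let $g:\mathbb R^m\to\mathbb R$ be convex and superlinear.*

* *(a) Every $\xi$ is the barycenter of a probability measure $\nu$ with at most $m+1$ atoms, supported in $\operatorname{Ext}(g)$, such that $\int g\,d\nu=g(\xi)$.*
* *(b) If $\xi\in\operatorname{Ext}(g)$, $b(\nu)=\xi$ and $\int g\,d\nu=g(\xi)$, then $\nu=\delta_\xi$.*

*Proof.* Let $\ell\le g$ be affine with $\ell(\xi)=g(\xi)$. The set $F=\{g=\ell\}$ is compact and convex. If $g$ is affine on a segment whose midpoint lies in $F$, then the whole segment lies in $F$, because $g-\ell\ge0$. So the extreme points of $F$ are exactly the points of $F\cap\operatorname{Ext}(g)$. Part (a) follows from the theorems of Minkowski and Carathéodory.

In (b), $\nu$ is concentrated on $F$. If it were not a Dirac mass, a hyperplane would split it into two parts of positive mass with distinct barycenters in $F$. Then $\xi$ would not be extreme in $F$. ∎

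## 4. Proof of Theorem A and the Corollary

We begin with a remark on an arbitrary admissible, separately convex $G$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^m$, and put
$$g=\int G(\cdot,\zeta)\,d\gamma(\zeta).$$
This function is convex, and it is superlinear by (1).

For $\nu\in\mathcal P_f$ with barycenter $\xi$, the function $\zeta\mapsto\int G(\cdot,\zeta)\,d\nu-G(\xi,\zeta)$ is continuous and nonnegative. It therefore vanishes identically if and only if its $\gamma$-integral vanishes. It follows that $\operatorname{Ext}(G)=\operatorname{Ext}(g)$. It also follows, by Lemma 3(a), that there are measures $\nu_\xi$ with barycenter $\xi$ and at most $m+1$ atoms, supported in $\operatorname{Ext}(G)$, such that
$$\int G(\cdot,\zeta)\,d\nu_\xi=G(\xi,\zeta)\quad\text{for all }\xi,\zeta.\tag{10}$$

**(a)$\Rightarrow$(b).** Take $G$ from Lemma 2 with $N=2$. Since $G(\cdot,\zeta)=g_{\delta_\zeta}$, that lemma shows that $G$ is separately convex and admissible. Since $E_G=R\le E_W$, the difference $W-G$ is copositive.

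Let $\lambda\in\mathcal P_f$ be supported in $\operatorname{Ext}(G)$. For $0<\varepsilon<1$, put $\lambda_\varepsilon=(1-\varepsilon)\lambda+\varepsilon\gamma$, and let $\mu$ be optimal for $\lambda_\varepsilon$. Because $N=2$, we have $g_{\lambda_\varepsilon}=(1-\varepsilon)g_\lambda+\varepsilon g$. Lemma 2(c) gives
$$(1-\varepsilon)\int g_\lambda\,d(\mu-\lambda_\varepsilon)+\varepsilon\int g\,d(\mu-\lambda_\varepsilon)=0.$$
Both integrals are nonnegative by convexity, so both vanish.

A Strassen kernel from $\lambda_\varepsilon$ to $\mu$ therefore satisfies $\int g\,d\kappa_\xi=g(\xi)$ for $\lambda_\varepsilon$-a.e. $\xi$. By Lemma 3(b), $\kappa_a=\delta_a$ at every atom $a$ of $\lambda$. Hence $\mu\ge(1-\varepsilon)\lambda$, and (5) gives
$$E_G(\lambda_\varepsilon)+C=E_W(\mu)+C\ge(1-\varepsilon)^2\big(E_W(\lambda)+C\big).$$
Letting $\varepsilon\to0$ gives $E_G(\lambda)\ge E_W(\lambda)$, and so equality. Taking $\lambda=\delta_a$, $\delta_{a'}$ and $\frac12(\delta_a+\delta_{a'})$ shows that $W(a,a')=G(a,a')$ for all $a,a'\in\operatorname{Ext}(G)$.

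**(b)$\Rightarrow$(c).** Put $D=W-G$. We first show that $E_D\ge0$ on $\mathcal P$. If $\mu$ has compact support, apply copositivity to $k$ independent samples from $\mu$ and take expectations:
$$\Big(1-\frac1k\Big)E_D(\mu)+\frac1k\int D(\xi,\xi)\,d\mu\ge0.$$
Now let $k\to\infty$. The case of general $\mu\in\mathcal P$ follows by restriction to balls and dominated convergence.

By (4), $\lambda\preceq\mu$ now implies $E_W(\mu)\ge E_G(\mu)\ge E_G(\lambda)$. So $R\ge E_G$.

For $\lambda\in\mathcal P_f$, put $\lambda^\sharp=\int\nu_\xi\,d\lambda(\xi)$, with $\nu_\xi$ as in (10). Then $\lambda\preceq\lambda^\sharp$, and $\lambda^\sharp$ is supported in $\operatorname{Ext}(G)$. Using (10) in each variable,
$$R(\lambda)\le E_W(\lambda^\sharp)=E_G(\lambda^\sharp)=E_G(\lambda).$$
Thus $R(\lambda)=E_W(\lambda^\sharp)=E_G(\lambda)$, which is (c). By Lemma 2, $G$ is unique and $R=E_G$ on all of $\mathcal P$.

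**(c)$\Rightarrow$(a)** is immediate.

For the last assertion, let $a\in\operatorname{Ext}(G)$. Since $D(a,a)=0$, copositivity gives $2tD(\xi,a)+t^2D(\xi,\xi)\ge0$ for all $t>0$. Hence $D(\xi,a)\ge0$, and $G(\cdot,a)$ is a convex minorant of $W(\cdot,a)$. It is the largest one, because (10) gives $G(\xi,a)=\int W(\cdot,a)\,d\nu_\xi$. ∎

*Proof of the Corollary.*

1. The function $W^{\rm sc}$ is symmetric and lies between $c|\xi-\zeta|^p-C$ and $W$. It is continuous, as is every finite separately convex function [D, Ch. 2]. So it is admissible, and $W-W^{\rm sc}\ge0$ is copositive. Apply Theorem A and the uniqueness of the symmetric integrand.

2. Let $G$ be as in Theorem A. The set $\operatorname{Ext}(G)$ has convex hull $\mathbb R^m$, so it contains a point $a$ for which $W(\cdot,a)$ is strictly convex. Then $G(\cdot,a)=W(\cdot,a)$ is strictly convex. Hence $\operatorname{Ext}(G)=\mathbb R^m$ and $W=G$.

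3. Let $m=1$ and $\varphi(\xi)=\xi(1-\xi^2)_+$. Put
$$G(\xi,\zeta)=(|\xi|-1)_+^p+(|\zeta|-1)_+^p,\qquad W(\xi,\zeta)=G(\xi,\zeta)+\varphi(\xi)\varphi(\zeta).$$
Here $\operatorname{Ext}(G)=\{|\xi|\ge1\}$, so (b) holds and $I_W^{\rm rlx}=I_G$. But $W(\frac12,-\frac12)<0=G(\frac12,-\frac12)$. ∎

## 5. Proof of Theorem B

The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from (7). Assume $m=1$ and (iii). We prove condition (c) of Theorem A.

A **spread** is a signed measure
$$\sigma=\theta\delta_\alpha+(1-\theta)\delta_\beta-\delta_\xi,\qquad\alpha<\xi<\beta,\quad\xi=\theta\alpha+(1-\theta)\beta.$$
Its *span* is $[\alpha,\beta]$. If $s>0$ and $\lambda,\lambda+s\sigma\in\mathcal P_f$, then $R(\lambda+s\sigma)\ge R(\lambda)$ by monotonicity. Call $\sigma$ *active* if this inequality is strict for some such $\lambda$ and $s$, and *inactive* otherwise.

Let $A$ be the set of points all of whose neighborhoods contain the span of an active spread. This set is closed.

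**Step 1. Every component $J$ of $\mathbb R\setminus A$ is bounded, and every spread with span in $\overline J$ is inactive.**

First let $[\alpha,\beta]\subset J$ and let $\theta$ be rational. By compactness, every spread whose span lies in $[\alpha,\beta]$ and is sufficiently short is inactive. Choose a uniform grid on $[\alpha,\beta]$ containing $\xi$, so fine that the spreads on three consecutive grid points are inactive.

Let $\pi_k$ be the law at time $k$ of the simple symmetric random walk on this grid, started at $\xi$ and stopped at $\alpha$ and $\beta$. Then $\pi_k\to\theta\delta_\alpha+(1-\theta)\delta_\beta$.

Suppose $\lambda,\lambda+s\sigma\in\mathcal P_f$, and put $\lambda_k=\lambda+s(\pi_k-\delta_\xi)\in\mathcal P_f$. One passes from $\lambda_k$ to $\lambda_{k+1}$, within $\mathcal P_f$, by successively adding nonnegative multiples of finitely many inactive spreads. So $R(\lambda_k)=R(\lambda)$ for all $k$. By continuity, $R(\lambda+s\sigma)=R(\lambda)$.

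For a general spread with span in $\overline J$, keep $\xi$ fixed and approximate $\alpha,\beta$ from inside so that $\theta$ is rational. Continuity of $R$ gives the same conclusion.

If $J$ were unbounded above, fix $\alpha<\xi$ in $J$. For every $\beta>\xi$, Lemma 1(b) would give
$$R(\delta_\xi)=R\big(\theta\delta_\alpha+(1-\theta)\delta_\beta\big)\ge2c(\xi-\alpha)(\beta-\xi)(\beta-\alpha)^{p-2}-C.$$
The right side tends to infinity with $\beta$, a contradiction. In the same way, $J$ is bounded below.

**Step 2. Let $\sigma_1,\dots,\sigma_k$ be active, $\lambda\in\mathcal P_f$ and $0<\varepsilon<1$. There is $\rho\in\mathcal P_f$ with $\rho\ge(1-\varepsilon)\lambda$ and $R(\rho)\le R(\lambda)+\varepsilon$, such that**
$$\rho+s\sigma_i\in\mathcal P_f\quad\text{and}\quad R(\rho+s\sigma_i)>R(\rho)\qquad\text{for all }i\text{ and all small }s>0.\tag{11}$$

Choose a finite set $F$ containing the supports of $\lambda$, of the $\sigma_i$, and of one measure witnessing the activity of each $\sigma_i$. Let $\Delta$ be the open simplex of probability measures with support exactly $F$. By (iii), $R$ is analytic on the intersection of $\Delta$ with any line.

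Let $U_i$ be the set of $\rho\in\Delta$ such that $R(\rho+s\sigma_i)>R(\rho)$ for some $s>0$ with $\rho+s\sigma_i\in\Delta$. By continuity, $U_i$ is open in $\Delta$. It is nonempty: mix both measures of a witnessing pair with the same small multiple of an element of $\Delta$.

For $\rho\in U_i$, the function $s\mapsto R(\rho+s\sigma_i)$ is analytic, nondecreasing and nonconstant on the interval where $\rho+s\sigma_i\in\Delta$. Hence it is strictly increasing there.

We claim that $U_i$ is dense in $\Delta$. Take $\rho_0\in U_i$ and $\rho_1\in\Delta$, and put $\rho_t=(1-t)\rho_0+t\rho_1$. Fix $s>0$ so small that $\rho_0+s\sigma_i$ and $\rho_1+s\sigma_i$ lie in $\Delta$. The function
$$t\mapsto R(\rho_t+s\sigma_i)-R(\rho_t)$$
is nonnegative and analytic in a neighborhood of $[0,1]$, and positive at $t=0$. So it is positive at points arbitrarily close to $1$. This proves the claim.

Thus $\bigcap_iU_i$ is dense in $\Delta$. Any $\rho$ in this intersection close enough to $\lambda\in\overline\Delta$ has the required properties.

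**Step 3. $R(\lambda)=E_W(\lambda)$ whenever $\lambda\in\mathcal P_f$ is supported in $A$.**

Write $\lambda=\sum_it_i\delta_{a_i}$ with $t_i>0$, and fix $0<\varepsilon<1$. Choose active spreads $\sigma_i$ with spans in $J_i=[a_i-\varepsilon,a_i+\varepsilon]$. Take $\rho$ from Step 2. Let $\mu$ be optimal for $\rho$, with Strassen kernel $\kappa$.

We claim that $\kappa_{a_i}$ cannot charge both $(-\infty,a_i-\varepsilon)$ and $(a_i+\varepsilon,\infty)$. Suppose it does. By Jensen's inequality at the other atoms of $\rho$,
$$H(z):=\int|\eta-z|\,d(\mu-\rho)(\eta)\ \ge\ \rho(\{a_i\})\Big(\int|\eta-z|\,d\kappa_{a_i}(\eta)-|a_i-z|\Big)\ \ge0.$$
For $z\in J_i$ the last inequality is strict, since $\kappa_{a_i}$ charges both sides of $z$. So the continuous function $H$ has a positive minimum on $J_i$.

The function $z\mapsto\int|\eta-z|\,d\sigma_i(\eta)$ is bounded and vanishes outside $J_i$. The scalar criterion therefore gives $\rho\preceq\rho+s\sigma_i\preceq\mu$ for small $s>0$. By Lemma 1(b), $R(\rho+s\sigma_i)=R(\rho)$. This contradicts (11) and proves the claim.

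Since $b(\kappa_{a_i})=a_i$, the claim yields
$$\int|\eta-a_i|\,d\kappa_{a_i}=2\int(\eta-a_i)_+\,d\kappa_{a_i}=2\int(\eta-a_i)_-\,d\kappa_{a_i}\le2\varepsilon.$$
Hence $\lambda^\varepsilon:=\sum_it_i\kappa_{a_i}$ converges narrowly to $\lambda$ as $\varepsilon\to0$. Also $\mu\ge(1-\varepsilon)\lambda^\varepsilon$, so (5) gives
$$R(\lambda)+\varepsilon+C\ge E_W(\mu)+C\ge(1-\varepsilon)^2\big(E_W(\lambda^\varepsilon)+C\big).$$
Lower semicontinuity gives $R(\lambda)\ge E_W(\lambda)$. The reverse inequality always holds.

**Step 4. Conclusion.** For $\xi\in A$, put $\nu_\xi=\delta_\xi$. For $\xi$ in a component $(\alpha,\beta)$ of $\mathbb R\setminus A$, let $\nu_\xi$ be the probability measure on $\{\alpha,\beta\}$ with barycenter $\xi$. For $\lambda\in\mathcal P_f$ and $\lambda^\sharp=\int\nu_\xi\,d\lambda$, Steps 1 and 3 give
$$R(\lambda)=R(\lambda^\sharp)=E_W(\lambda^\sharp).$$
This is condition (c) of Theorem A, so (i) holds.

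It remains to give the two examples for $m=2$.

### A relaxation that is a triple integral but not a double integral

Let $p=2$, $q(z)=\max\{z^2,1\}$ and
$$W(\xi,\zeta)=\tfrac12(\xi_1^2+\zeta_1^2)-(\xi_1+\zeta_1)\xi_2\zeta_2+3q(\xi_2)q(\zeta_2).$$
Young's inequality gives $W\ge\frac14(|\xi|^2+|\zeta|^2)$, and $W$ is admissible.

Let $\lambda\preceq\mu$. Put $t=\int\xi_2\,d\lambda=\int\xi_2\,d\mu$ and $a(\mu)=\int q(\xi_2)\,d\mu$. Then $a(\mu)\ge a(\lambda)\ge t^2$, and
$$E_W(\mu)=\int(\xi_1-t\xi_2)^2\,d\mu+\big(3a(\mu)^2-t^2a(\mu)\big)+t^2\int(1-\xi_2^2)_+\,d\mu.$$
The first two terms are at least their values at $\mu=\lambda$, and the third is nonnegative.

Now split each point of the strip $|\xi_2|<1$, preserving its barycenter, along the direction $(t,1)$ onto the lines $\xi_2=\pm1$. This turns $\lambda$ into a measure $\mu\succeq\lambda$ with the same first two terms and vanishing third term. Hence
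$$I_W^{\rm rlx}(u)=I_W(u)-\Big(\int_\Omega u_2\,dx\Big)^2\int_\Omega(1-u_2^2)_+\,dx.$$
This is a triple integral. On $(1-s)\delta_0+s\delta_{(0,1)}$ the subtracted term is the cubic $s^2(1-s)$. So by (7) it is not a double integral.

### An analytic relaxation that is not a multiple integral

Let $p=4$. On $\mathbb R^2$ put
$$q(\xi)=\max\{|\xi|^2,1\},\qquad V=q^2+q+\xi_1^2-\xi_2^2,\qquad\varphi=q+2\xi_1\xi_2\ge0.$$
The integrand
$$W(\xi,\zeta)=\tfrac12\big[V(\xi)+V(\zeta)+q(\xi)\varphi(\zeta)+\varphi(\xi)q(\zeta)\big]$$
satisfies (2).

Given $\lambda\in\mathcal P$, put $t=\int q\,d\lambda$ and $r=\sqrt{1+t^2}\le1+t$. The quadratic form $Q=\xi_1^2-\xi_2^2+2t\xi_1\xi_2+r|\xi|^2$ is positive semidefinite of rank one. So
$$h:=q^2+(1+t-r)q+Q=V+t\varphi-r(1-|\xi|^2)_+$$
is convex. For $\lambda\preceq\mu$ we have $\int q\,d\mu\ge t$, and therefore
$$E_W(\mu)\ge\int(V+t\varphi)\,d\mu\ge\int h\,d\mu\ge\int h\,d\lambda.$$
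Equality holds throughout when $\mu$ is obtained by splitting each point of the open unit disc along $\ker Q$ onto the unit circle. Thus
$$I_W^{\rm rlx}(u)=I_W(u)-\sqrt{1+\Big(\int_\Omega q(u)\,dx\Big)^2}\ \int_\Omega(1-|u|^2)_+\,dx.$$
This satisfies (iii). On $(1-s)\delta_0+s\delta_{(1,1)}$ the subtracted term is $(1-s)\sqrt{1+(1+s)^2}$, which is not a polynomial. So (ii) fails. ∎

The first example satisfies (1) but not (2). Whether (ii) implies (i) for $m\ge2$ under the stronger bound (2) is not settled here.

## 6. Proof of Theorem C

If $f$ is convex, then $R=E_W$ by (4).

Conversely, suppose $I_W^{\rm rlx}$ is an $N$-fold integral. We may assume $N\ge2$. Take $G$ from Lemma 2. Since $R$ is translation invariant, (8) shows that $G$ is invariant under simultaneous translation of its arguments.

Fix $\lambda_0\in\mathcal P_f$. Let $\lambda_\tau$ be its convolution with the centered Gaussian of covariance $\tau\,\mathrm{Id}$, $\tau>0$, and let $\varrho$ be the density of $\lambda_\tau$. Then
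$$g_{\lambda_\tau}(\xi)=\int G(0,z_2,\dots,z_N)\prod_{i=2}^N\varrho(z_i+\xi)\,dz_2\cdots dz_N.$$
The function $\varrho$ extends to an entire function on $\mathbb C^m$. For $\xi$ in a compact set $K\subset\mathbb C^m$ and real $z$, it satisfies $|\varrho(z+\xi)|\le C_Ke^{-|z|^2/(4\tau)}$. Since $G$ has polynomial growth, $g_{\lambda_\tau}$ is real-analytic on $\mathbb R^m$.

By Lemma 2, $g_{\lambda_\tau}$ is convex and superlinear. If it were affine on a segment, it would be affine on a whole line by analyticity, contradicting superlinearity. So $\operatorname{Ext}(g_{\lambda_\tau})=\mathbb R^m$.

Let $\mu$ be optimal for $\lambda_\tau$. By Lemma 2(c) and Lemma 3(b), a Strassen kernel from $\lambda_\tau$ to $\mu$ equals $\delta_\xi$ almost everywhere. Thus $\mu=\lambda_\tau$, and $R(\lambda_\tau)=E_W(\lambda_\tau)$.

As $\tau\to0$, we have $\lambda_\tau\to\lambda_0$ in $\mathcal P$. Hence
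$$E_W(\lambda_0)\le\liminf_{\tau\to0}E_W(\lambda_\tau)=R(\lambda_0)\le E_W(\lambda_0).$$
So $R=E_W$ on $\mathcal P_f$. Lemma 2 now applies with $N=2$ and $G=W$, and shows that $f=g_{\delta_0}$ is convex. ∎

## 7. Proof of Theorem D

Write $R_W$ to show the dependence on $W$. For $N\ge2$, let $X_N\subset X$ consist of the integrands whose relaxation is an $N$-fold integral. Since $|R_W-R_{W'}|\le\sup|W-W'|$, formulas (7) and (8) show that $X_N$ is closed.

It suffices to prove that $X_N$ has empty interior. Baire's theorem then gives the first assertion. For $m=1$, Theorem B gives $\bigcup_NX_N=X_2$, and so the second.

Fix $W\in X_N$ and $0<\varepsilon<1$. For $r\ge1$, choose $\xi_r$ with $|\xi_r|=4r$, and put $\lambda_s=(1-s)\delta_{\xi_r}+s\delta_0$. Suppose that
$$0\le s\le\tfrac12,\qquad\lambda_s\preceq\mu,\qquad E_W(\mu)\le R_W(\lambda_s)+2.\tag{12}$$
By (2), $(\int|\eta|^p\,d\mu)^{1/p}\le Kr$, with $K>1$ independent of $r$. Since $|b(\mu)|\ge2r$, Hölder's inequality gives
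$$2r\le r+Kr\,\mu(\{|\eta|\ge r\})^{1-1/p}.$$
So (12) implies $\mu(\{|\eta|\ge r\})\ge\omega:=K^{-p/(p-1)}$, and $\omega\in(0,1)$ does not depend on $r$.

Since $W$ is continuous, $E_W$ is continuous on $\mathcal P$. We can therefore choose $\mu_0\in\mathcal P_f$ with barycenter $0$ and $E_W(\mu_0)<R_W(\delta_0)+\varepsilon\omega/2$. Let $S$ be its support, and fix $r>1+\max_{\eta\in S}|\eta|$. For $k\ge1$ put $\varphi_k=(1-k\operatorname{dist}(\cdot,S))_+$ and
$$W_k(\xi,\zeta)=W(\xi,\zeta)+\varepsilon\Big[\tfrac{1-\omega}{2}\big(\varphi_k(\xi)+\varphi_k(\zeta)\big)-\varphi_k(\xi)\varphi_k(\zeta)\Big].$$
Then $W_k\in X$, $|W_k-W|\le\varepsilon$, and
$$E_{W_k}(\mu)=E_W(\mu)+\varepsilon y(1-\omega-y),\qquad y=\int\varphi_k\,d\mu.$$

Put $d_k(s)=R_{W_k}(\lambda_s)-R_W(\lambda_s)$. Testing with $\mu_0$ gives $d_k(1)\le-\varepsilon\omega/2$.

Now let $0\le s\le\frac12$. A measure that is optimal for $W_k$ at $\lambda_s$ satisfies (12), so it has $y\le1-\omega$. Hence $d_k(s)\ge0$.

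For an upper bound, let $\mu$ be optimal for $W$ at $\lambda_s$, and let $\mu_\tau\succeq\mu$ be its convolution with the centered Gaussian of covariance $\tau\,\mathrm{Id}$. Since $\mu_\tau(S)=0$,
$$\limsup_kR_{W_k}(\lambda_s)\le E_W(\mu_\tau).$$
The right side tends to $R_W(\lambda_s)$ as $\tau\to0$.

Thus $d_k\to0$ pointwise on $[0,\frac12]$, while $d_k(1)\le-\varepsilon\omega/2$. By Lagrange interpolation, $d_k$ is not a polynomial of degree at most $N$ for large $k$. By (7), $W_k\notin X_N$ for such $k$. As $\varepsilon$ was arbitrary, $X_N$ has empty interior. ∎
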